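\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\intt}{\mathtt{Int}}
\newcommand{\st}[2]{\mathsf{L}_{#2}(#1)}
\newcommand{\nil}{\mathsf{nil}}
\newcommand{\cons}[2]{\mathsf{cons}(#1,#2)}
\newcommand{\app}{\mathbin{+\!\!+}}
\newcommand{\append}{\mathsf{append}}
\newcommand{\cf}{\mathsf{copyfirst}}
\newcommand{\prgs}{\mathsf{progression}}
\newcommand{\tri}{\mathsf{tri}}
\newcommand{\main}{\mathsf{main}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\ifte}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\match}[5]{\begin{array}[t]{@{}l@{\ }l@{}}
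  \mathsf{match}\ #1\ \mathsf{with} & |\ \nil\Rightarrow #4\\
  & |\ \cons{#2}{#3}\Rightarrow #5\end{array}}

\begin{document}

\title[The Limits of Polynomial Size Inference]{The Limits of Polynomial Size
Inference\\ for First-Order Shapely Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study type inference in the size-aware type system of Shkaravska, van
Eekelen and van Kesteren, in which the length of a result is an exact
polynomial in the lengths of the arguments. Under a syntactic condition on
pattern matching they proved that type checking is decidable, and that
inference is semi-decidable for total function definitions.

We show that inference is undecidable under the same condition, and that the
degree of the size polynomials has no computable bound. This holds for programs
without conditionals in which every function has at most two size variables and
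every recursive call shortens the arguments.

The number two is optimal. For total programs with one size variable per
function we give an explicit degree bound and a decision procedure. Such
programs may use nested lists, polymorphism, mutual and nested recursion, and
external functions with positive size polynomials.
\end{abstract}

\maketitle

\section{Introduction}

We investigate whether the exact size dependencies of first-order list
functions can be inferred by an algorithm that always stops. The functions of
interest are the \emph{shapely} ones, whose output size is a polynomial in the
input sizes.

\subsection{Inferring size dependencies}

Shkaravska, van Eekelen and van Kesteren \cite{SEK09} designed a type system
for such functions. Its list types carry rational polynomials, which may be
non-linear and non-monotonic. For instance, the function
$$
\prgs(l)=\match{l}{h}{t}{\nil}{\append(\prgs(t),l)}
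$$
has the type $\st{\alpha}{n}\to\st{\alpha}{n(n+1)/2}$. They proved that the
system is sound and that type checking is undecidable in general. Checking
becomes decidable under the \emph{no-let-before-match} condition, which
confines pattern matching to parameters and their components.

Under this condition they infer types by testing. Their procedure assumes a
degree, runs the function on enough inputs, interpolates the observed sizes and
calls the type checker. After a rejection it starts again with a higher degree.
It finds the type of every total typable function, but it never reports that a
function has no type. So inference was shown to be semi-decidable, and its
decidability was left undetermined. A computable bound on the degree would turn
the procedure into an algorithm.

We show that the existence of such a bound depends on the number of size
variables per function. There is one for a single variable, and there is none
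for two.

\subsection{Related work on size analysis and recurrences}

The typing constraints of a recursive function are recurrence equations for its
size polynomial. For linear equations in one variable, degree bounds are
classical \cite{Abr89}. Shkaravska and van Eekelen \cite{SE14,SE21} obtained
bounds for several families of non-linear equations in one variable, among them
the equations $G(P(x),P(x-\tau))+G_0(x)=0$. Their results concern a single
equation with shifted arguments, and they allow negative coefficients. Our
bound in section~\ref{sec:one} is incomparable with theirs: it covers systems
with arbitrary compositions of the unknowns, but it needs termination and a
positivity condition. For a non-deterministic loop language without
subtraction, Ben-Amram and Hamilton \cite{BH20} compute tight polynomial upper
bounds.

The closest negative result known to us is due to Abramov and Petkov\v{s}ek
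\cite{AP12}. It is undecidable whether a linear partial difference equation
with polynomial coefficients has a non-zero polynomial solution. Their proof
expands the solution in a factorial basis and reduces from Hilbert's tenth
problem. We use such a basis too. However, their equations have one variable
for each Diophantine unknown, and they do not determine a unique function, so
they do not correspond to terminating programs. The same obstacle arises for
equations with unknown parameters \cite{Abr10} and for solvability in arbitrary
sequences \cite{PSW20}. Our recurrences have two variables, constant
coefficients and exactly one solution.

Simulating machines on a grid is a familiar technique. Gamarnik \cite{Gam02}
encodes counter machines in constrained random walks, and Prunescu \cite{Pru07}
encodes Turing machines in double recursions over a finite set. Here the run of
a machine is placed in the \emph{coefficients} of a size function, so that
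halting becomes the property of being a polynomial. The coding of counters by
prime exponents is Minsky's \cite{Min67}.

\subsection{Content of the paper}

Sections \ref{sec:lang} and \ref{sec:types} recall the language and the type
system. All programs in this paper satisfy the no-let-before-match condition.

In section~\ref{sec:two} we prove that typability is complete for the
recursively enumerable sets, already for total programs with two size variables
per function (theorem~\ref{thm:two} and corollary~\ref{cor:two}). Thus the
semi-decidability result of \cite{SEK09} is best possible. Each program in the
proof is either typable or has no polynomial size bound at all, so a stronger
type system does not help. The construction uses mutual recursion. With three
size variables, direct recursion suffices (theorem~\ref{thm:three}).

In section~\ref{sec:one} we prove that inference is decidable for total
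programs with one size variable per function (theorem~\ref{thm:one}), and that
totality is needed for this (proposition~\ref{prop:partial}).

For total programs without external functions, the two results give the
following dichotomy.
\begin{quote}
\emph{Type inference for programs with at most $k$ size variables per function
is decidable if and only if $k\le 1$.}
\end{quote}
Section~\ref{sec:concl} states two refinements that we could not settle.

\section{Language}\label{sec:lang}

We use the no-let-before-match grammar of \cite[Section 4.3]{SEK09}, with all
function definitions lifted to the top level:
$$
\begin{array}{lll}
b & ::= & c\ \mid\ z\ \mid\ x\ \mathsf{binop}\ y\ \mid\ \nil\ \mid\ \cons{z}{l}
          \ \mid\ f(z_1,\ldots,z_k)\\[2pt]
a & ::= & b\ \mid\ \mathsf{let}\ z=b\ \mathsf{in}\ a\ \mid\ \ifte{x}{a_1}{a_2}\\[2pt]
e & ::= & a\ \mid\ \ifte{x}{e_1}{e_2}\ \mid\ \match{l}{z}{l'}{e_1}{e_2}
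\end{array}
$$
Here $c$ is an integer, $x$ and $y$ are integer variables, $l$ and $l'$ are
list variables, and $z$ is any variable. The expressions $b$ are called
\emph{basic}. Evaluation is call-by-value. We write $\app$ for $\append$, and
we use nested calls and list literals as abbreviations of $\mathsf{let}$-chains.

A \emph{program} is a finite set of definitions $f(z_1,\ldots,z_k)=e$ and of
declarations of external functions. Definitions may be mutually recursive. In
the syntax of \cite{SEK09} they form a chain of $\mathsf{letfun}$-constructs;
there, too, each body is checked against the whole signature, and a function
name is looked up when it is called.

A \emph{path} through a body is a choice of a branch at each conditional and
each match that is encountered. On every path, all matches come before all
basic expressions.

\section{Type System}\label{sec:types}

\subsection{Types}

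Zero-order types are given by $\tau::=\intt\mid\alpha\mid\st{\tau}{p}$, where
$p$ is a polynomial over $\Q$ in size variables. A type consists of its
\emph{underlying} type and its \emph{annotations} $(p_1,\ldots,p_m)$, listed
from the outermost one. A type is \emph{ground} if it contains no variables. A
value has the ground type $\st{\tau}{c}$ if it is a list of $c$ values of type
$\tau$.

Let $D$ be a set of polynomial equations. The entailment $D\vdash p=p'$ means
that $p$ and $p'$ agree on all natural solutions of $D$. Two types
$\st{\tau}{p}$ and $\st{\tau'}{p'}$ with the same underlying type are
\emph{equivalent under $D$} if $D\vdash p=p'$ and, in addition, either
$D\vdash p=0$ or $\tau$ and $\tau'$ are equivalent under $D$. The types $\intt$
and $\alpha$ are equivalent to themselves only. We write $\equiv$ for this
relation \cite[Section 3.1]{SEK09}, and we identify equivalent types.
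Equivalent ground types have the same values. Conversely, ground types with the
same underlying type and a common value are equivalent.

A first-order type has the form $\sigma_1\times\dots\times\sigma_k\to\tau$. The
annotations of the $\sigma_i$ are size variables, and $\tau$ contains no other
size variables. A \emph{signature} $\Sigma$ assigns first-order types to
function names.

\subsection{Typing rules}

An expression is typed in a context and under a set $D$ of equations, as
follows \cite[Section 3.3]{SEK09}.
\begin{enumerate}[$\bullet$]
\item Integer constants and operations have type $\intt$, a variable has its
type from the context, and $\nil$ has type $\st{\tau}{0}$.
\item If $z:\tau$ and $l:\st{\tau}{p}$, then $\cons{z}{l}:\st{\tau}{p+1}$.
\item Let $\Sigma(f)=\sigma_1\times\dots\times\sigma_k\to\tau$, and let
$\theta$ be a substitution for size and type variables. If $z_i:\theta\sigma_i$
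for all $i$, then $f(z_1,\ldots,z_k):\theta\tau$.
\item A $\mathsf{let}$ gives its variable the type of the bound expression.
Both branches of a conditional or a match must have the type of the whole.
\item In a match on $l:\st{\tau}{p}$, the nil-branch is typed under
$D\cup\{p=0\}$. The cons-branch is typed under $D$, with head of type $\tau$
and tail of type $\st{\tau}{p-1}$.
\end{enumerate}
A signature \emph{types} a program if it contains the declared types of the
external functions, and every body has its result type under the empty set of
equations.

\subsection{The inference problem}

As in \cite{SEK09}, underlying types are determined beforehand, so we take them
as part of the program. Each list constructor in the parameter types of a
defined function gets its own size variable. A \emph{$k$-variable program} is
one in which every defined function has at most $k$ size variables. The
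\emph{inference problem} is to find result annotations such that the signature
types the program, or to report that the program is not typable.

External functions are assumed to be executable and total, and to return values
of their declared types. A program is \emph{total} if each of its functions
returns a value on all arguments of all ground instances of its parameter
types.

We use the soundness theorem of \cite[Section 3.4]{SEK09}. Suppose that an
expression has type $\tau$ under $D$. Instantiate the type variables by ground
types and the size variables by a natural solution of $D$. If the free
variables hold values of their instantiated types and the evaluation
terminates, then the result has the instantiated type $\tau$. The theorem is
stated there without external calls; for those, the conclusion is the
assumption just made.

\section{Type Inference with Two Size Variables}\label{sec:two}

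In this section all lists are lists of integers. We translate a counter machine
into linear recurrences, and the recurrences into a program.

\subsection{Subtraction by total functions}

Our recurrences have negative coefficients, but no total function has the size
polynomial $n-m$. So we represent an integer by two lengths. The usual
representation as an arbitrary difference is not enough, since both lengths
could grow exponentially while their difference is a polynomial. We need a
representation that is itself polynomial. Put
$$
T(u)=\frac{u(u+1)}{2}.
$$
For every integer $u$, the numbers $T(u)$ and $T(-u)$ are natural, and
\begin{equation}\label{eq:T}
T(u)-T(-u)=u .
\end{equation}
We represent $u$ by the lengths $T(u)$ and $T(-u)$.

From \cite{SEK09} we take the total typable functions $\append$, $\cf$ and
$\prgs$, with size polynomials $n+m$, $nm$ and $T(n)$. We add a variant of the
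function $\mathsf{sqdiff}$ of that paper:
$$
\tri(l_1,l_2)=\match{l_2}{h}{t}{\prgs(l_1)}
{\match{l_1}{h'}{t'}{\prgs(t)}{\tri(t',t).}}
$$
It is total, and it has the type
$\st{\intt}{n}\times\st{\intt}{m}\to\st{\intt}{T(n-m)}$. Indeed, its three
branches require
$$
\begin{array}{rl}
m=0 & \vdash\ T(n)=T(n-m),\\
n=0 & \vdash\ T(m-1)=T(n-m),\\
    & \vdash\ T((n-1)-(m-1))=T(n-m),
\end{array}
$$
and the second entailment holds because $T(m-1)=T(-m)$.

\subsection{Expanding machines}

The program must terminate whether or not the machine does. For this reason we
use machines whose counters grow at every step.

\begin{defi}
An \emph{expanding machine} has a finite set of states, an initial state $q_0$,
and two counters $a,b\in\N$. Each state $q$ carries one of three instructions:
\begin{enumerate}[$\bullet$]
\item $\mathsf{halt}$;
\item $\mathsf{inc}(q')$, which takes $(q,a,b)$ to $(q',a,b+1)$;
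\item $\mathsf{move}(q',q'')$, which takes $(q,a,b)$ to $(q',a-1,b+2)$ if
$a>0$, and takes $(q,0,b)$ to $(q'',b+1,0)$.
\end{enumerate}
The \emph{run} is the finite or infinite sequence of configurations
$(q_t,a_t,b_t)$ that starts from $(q_0,0,0)$.
\end{defi}

Each step adds one to the sum of the counters. Hence $a_t+b_t=t$.

\begin{lemma}\label{lem:machine}
The halting problem for expanding machines is r.e.-complete.
\end{lemma}

\begin{proof}
The problem is clearly r.e. We reduce from halting of Minsky's two-counter
machines started on zero counters, which is r.e.-complete
\cite[Chapter 14]{Min67}. Their instructions are ``increment and jump'',
``jump if zero, otherwise decrement and jump elsewhere'', and ``halt''.

For $p\ge1$ and $j\ge0$, let $R(p,j)$ be a cycle of $j$ $\mathsf{inc}$-states
followed by $p$ $\mathsf{move}$-states. The cycle is followed as long as $a>0$.
The alternative $a=0$ of the $i$-th $\mathsf{move}$-state is the $i$-th
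\emph{exit}.

Enter the cycle at its first state with counters $(N-1,0)$, where $N\ge 1$.
Then $N$ $\mathsf{move}$-instructions are executed, and the last one exits. The
block of $\mathsf{inc}$-states is passed $\lceil N/p\rceil$ times. So the
machine leaves through the exit $i\equiv N\pmod p$ with counters $(N'-1,0)$,
where
$$
N'=2N+j\lceil N/p\rceil .
$$

Represent the values $c_1,c_2$ of Minsky's counters by any number
$N=2^i3^{c_1}5^{c_2}$. The initial counters $(0,0)$ correspond to $N=1$. Let
$p\in\{3,5\}$ be the prime of the counter that an instruction refers to. An
increment is simulated by $R(1,2p-2)$, which gives $N'=2pN$. A test is
simulated by $R(p,0)$, which gives $N'=2N$ and takes exit $p$ exactly when the
counter is positive. In that case the decrement is simulated by $R(p,16-2p)$,
which gives $N'=16N/p$. Connect the exits as prescribed by the Minsky machine.
Every cycle is left after finitely many steps, so one machine halts if and only
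if the other does.
\end{proof}

\subsection{From runs to recurrences}

Fix an expanding machine $M$. Its control graph has an \emph{inc-edge} $q\to q'$
for each instruction $\mathsf{inc}(q')$ at $q$. It has a \emph{move-edge}
$q\to q'$ and a \emph{zero-edge} $q\to q''$ for each instruction
$\mathsf{move}(q',q'')$ at $q$. Let $e_t$ be the edge taken from time $t-1$ to
time $t$. For states $q$, edges $e$ and $x,y\in\N$, define
$$
z_q(x,y)=\sum_{t\,:\,q_t=q}\binom{x}{a_t}\binom{y}{b_t},\qquad
w_e(x,y)=\sum_{t\ge1\,:\,e_t=e}\binom{x}{a_t}\binom{y}{b_t},
$$
and put $Z=\sum_q z_q$. Only the terms with $t\le x+y$ can be non-zero, so the
values are natural numbers even if the run is infinite. By definition,
\begin{equation}\label{eq:z}
z_q=[q=q_0]+\sum_{e\text{ enters }q}w_e ,
\end{equation}
where $[q=q_0]$ is $1$ if $q=q_0$ and $0$ otherwise.

Consider, for instance, the states $A:\mathsf{inc}(B)$,
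$B:\mathsf{move}(B,C)$, $C:\mathsf{move}(C,H)$ and $H:\mathsf{halt}$. The run
from $A$ is
$$
(A,0,0),\ (B,0,1),\ (C,2,0),\ (C,1,2),\ (C,0,4),\ (H,5,0),
$$
so $z_C=\binom x2+x\binom y2+\binom y4$. A difference in $x$ lowers the first
counter of every term, and the substitution $x=0$ selects the terms in which
that counter is zero. The next lemma uses these two operations.

\begin{lemma}\label{lem:rec}
Let $e$ be an edge that leaves $q$. For all $x,y\in\N$ the following hold.
\begin{enumerate}[(1)]
\item If $e$ is an inc-edge, then $w_e(x,0)=0$ and
$$w_e(x,y+1)=w_e(x,y)+z_q(x,y).$$
\item If $e$ is a move-edge, then $w_e(x,0)=w_e(x,1)=0$ and
$$w_e(x,y+2)=2w_e(x,y+1)-w_e(x,y)+z_q(x+1,y)-z_q(x,y).$$
\item If $e$ is a zero-edge, then $w_e(0,y)=0$ and
$$w_e(x+1,y)=w_e(x,y)+z_q(0,x).$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_x$ and $\Delta_y$ be the forward differences. Then
$\Delta_x\binom{x}{a}=\binom{x}{a-1}$ for $a>0$, and $\Delta_x\binom x0=0$.
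Index the terms of $w_e$ by the time at which $e$ is entered. In the three
cases, $w_e(x,y)$ equals
$$
\sum_{q_t=q}\binom{x}{a_t}\binom{y}{b_t+1},\qquad
\sum_{q_t=q,\ a_t>0}\binom{x}{a_t-1}\binom{y}{b_t+2},\qquad
\sum_{q_t=q,\ a_t=0}\binom{x}{b_t+1}.
$$
The boundary values are immediate. Taking differences term by term gives
$\Delta_yw_e=z_q$ in the first case, $\Delta_y^2w_e=\Delta_xz_q$ in the second,
and $(\Delta_xw_e)(x,y)=z_q(0,x)$ in the third.
\end{proof}

\begin{lemma}\label{lem:growth}
If $M$ halts at time $t^*$, then all $w_e$ and $z_q$ are polynomials, and $Z$
has degree $t^*$. Otherwise $Z(n,n)$ is not bounded by any polynomial in $n$.
\end{lemma}

\begin{proof}
The term for time $t$ is a polynomial of degree $a_t+b_t=t$. This proves the
first claim. All terms are non-negative. So, if the run is infinite, then for
every $t$ we have $Z(n,n)\ge\binom{n}{a_t}\binom{n}{b_t}$, which is a
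polynomial of degree $t$ with positive leading coefficient.
\end{proof}

\subsection{Type inference is undecidable}

The program $P_M$ contains $\append$, $\prgs$, $\tri$, a function $\main$, and
two functions $\mathsf{w}_e^+$ and $\mathsf{w}_e^-$ for each edge $e$. The
intended size of $\mathsf{w}_e^{\pm}$ is $T(\pm w_e)$.

Let $\mathsf{Z}_q^{\pm}(u,v)$ abbreviate the concatenation of the calls
$\mathsf{w}_e^{\pm}(u,v)$ over all edges $e$ that enter $q$. The empty
concatenation is $\nil$. To $\mathsf{Z}_{q_0}^{+}(u,v)$ we also append the list
$[0]$. For an edge $e$ that leaves $q$, the definitions are as follows.

\smallskip\noindent
\emph{Inc-edge:}
\begin{align*}
\mathsf{w}_e^{\pm}(l_1,l_2)&=\match{l_2}{h}{t}{\nil}{\tri(A^{\pm},A^{\mp}),}\\
A^{\pm}&=\mathsf{w}_e^{\pm}(l_1,t)\app\mathsf{Z}_q^{\pm}(l_1,t).
\end{align*}
\emph{Move-edge:}
\begin{align*}
\mathsf{w}_e^{\pm}(l_1,l_2)&=\match{l_2}{h}{t}{\nil}
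   {\match{t}{h'}{t'}{\nil}{\tri(A^{\pm},A^{\mp}),}}\\
A^{\pm}&=\mathsf{w}_e^{\pm}(l_1,t)\app\mathsf{w}_e^{\pm}(l_1,t)
   \app\mathsf{w}_e^{\mp}(l_1,t')
   \app\mathsf{Z}_q^{\pm}(\cons{h}{l_1},t')\app\mathsf{Z}_q^{\mp}(l_1,t').
\end{align*}
\emph{Zero-edge:}
\begin{align*}
\mathsf{w}_e^{\pm}(l_1,l_2)&=\match{l_1}{h}{t}{\nil}{\tri(A^{\pm},A^{\mp}),}\\
A^{\pm}&=\mathsf{w}_e^{\pm}(t,l_2)\app\mathsf{Z}_q^{\pm}(\nil,t).
\end{align*}
Finally, $\main(l_1,l_2)=\tri(S^+,S^-)$, where $S^{\pm}$ is the concatenation
of the $\mathsf{Z}_q^{\pm}(l_1,l_2)$ over all states. When the abbreviations
are expanded, every $\mathsf{let}$ comes after the matches.

\begin{thm}\label{thm:two}
The program $P_M$ is computable from $M$. It is a total two-variable program
without conditionals, nested lists or external functions, and each of its
recursive calls decreases the sum of the lengths of the arguments. Moreover:
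\begin{enumerate}[(1)]
\item if $M$ halts at time $t^*$, then $P_M$ is typable, and the size
polynomial of $\main$ has degree $2t^*$;
\item if $M$ does not halt, then the size of the result of $\main$ is not
bounded by any polynomial, and $P_M$ is not typable.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x$ and $y$ be the lengths of $l_1$ and $l_2$. In the three kinds of
definition, the recursive calls have arguments of lengths
$$
(x,y-1);\qquad (x,y-1),\ (x,y-2),\ (x+1,y-2);\qquad (x-1,y),\ (0,x-1).
$$
Each pair has a sum below $x+y$. The three auxiliary functions recurse on
tails. So $P_M$ is total.

We show by induction on $x+y$ that $\mathsf{w}_e^{\pm}$ returns a list of
length $T(\pm w_e(x,y))$. In a nil-branch, $w_e(x,y)=0$ by
lemma~\ref{lem:rec}, and $T(0)=0$. Consider the remaining branch. By the
induction hypothesis and \eqref{eq:T}, the lengths of $\mathsf{w}^+_{e'}$ and
$\mathsf{w}^-_{e'}$ at the arguments of any recursive call differ by $w_{e'}$.
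By \eqref{eq:z}, those of $\mathsf{Z}_q^+$ and $\mathsf{Z}_q^-$ differ by
$z_q$. Therefore $|A^+|-|A^-|$ is the right-hand side of the recurrence for
$w_e(x,y)$ in lemma~\ref{lem:rec}. So
\begin{equation}\label{eq:AB}
|A^+|-|A^-|=w_e(x,y),
\end{equation}
and $\tri(A^{\pm},A^{\mp})$ has length $T(\pm w_e(x,y))$. In the same way,
$\main$ returns a list of length $T(Z(x,y))$.

Suppose that $M$ halts at time $t^*$. By lemma~\ref{lem:growth}, $T(\pm w_e)$
and $T(Z)$ are polynomials, and $T(Z)$ has degree $2t^*$. Take them as the
result annotations of $\mathsf{w}_e^{\pm}$ and $\main$. A nil-branch requires
$T(\pm w_e)=0$ under one of the equations $y=0$, $y-1=0$, $x=0$. These are the
boundary values in lemma~\ref{lem:rec}. In the remaining branch, the typing
rules assign polynomials to $A^+$ and $A^-$. They satisfy \eqref{eq:AB} for all
natural $x\ge1$, $y\ge2$, hence identically. So the type of $\tri$ gives the
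required annotation. The body of $\main$ is typed by \eqref{eq:T} and
\eqref{eq:z}.

Suppose that $M$ does not halt. Since $T(Z)\ge Z$, lemma~\ref{lem:growth} shows
that the size of $\main$ has no polynomial bound. By soundness, $P_M$ is not
typable.
\end{proof}

All result annotations in this proof map natural numbers to natural numbers.
So the theorem also holds if that is demanded of signatures.

\begin{cor}\label{cor:two}
For the programs $P_M$ the following hold.
\begin{enumerate}[(1)]
\item Typability is r.e.-complete.
\item No computable function of the program bounds the degrees of the size
polynomials of the typable programs.
\item No algorithm accepts all typable programs and rejects all programs whose
output size has no polynomial bound.
\end{enumerate}
\end{cor}

\begin{proof}
By theorem~\ref{thm:two}, $P_M$ is typable if and only if $M$ halts. With
lemma~\ref{lem:machine} this gives (1). The annotation of $\main$ is unique by
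soundness and totality. So a bound as in (2) would bound the halting time of
$M$. An algorithm as in (3) would decide halting directly.
\end{proof}

In particular, it is undecidable whether the test-based procedure of
\cite{SEK09} stops on a given total program.

\subsection{Removing mutual recursion}

One may ask for the type of a single function when the types of all the other
functions it calls are known. One more size variable makes this problem
undecidable as well.

\begin{thm}\label{thm:three}
From $M$ one can compute a total three-variable program without conditionals,
external functions or mutual recursion, together with correct types for all its
functions except one, $\all$. If $M$ halts, then $\all$ is typable. Otherwise
the size of its result has no polynomial bound.
\end{thm}

\begin{proof}
Enumerate the functions $\mathsf{w}_e^{\pm}$ as $g_0,\ldots,g_{K-1}$, and let
$G_i(x,y)$ be the size of the result of $g_i$. For $0\le i<K$ consider the
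polynomial
$$
\lambda_i(m)=\left(\binom{m}{i}\binom{m-i-1}{K-1-i}\right)^{2}.
$$
For $0\le j<K$, the value $\lambda_i(j)$ is $1$ if $j=i$ and $0$ otherwise.

Define $\mathsf{bin}_0(l)=[0]$. Let $\mathsf{bin}_{j+1}$ return $\nil$ on
$\nil$, and $\mathsf{bin}_{j+1}(t)\app\mathsf{bin}_j(t)$ on $\cons{h}{t}$. By
Pascal's rule, $\mathsf{bin}_j$ is typable with size $\binom mj$. The function
$\mathsf{sel}_i(l)$ performs $K$ nested matches. On a list of length $j<K$ it
returns $[0]$ if $j=i$, and $\nil$ otherwise. On longer lists it returns
$\cf(v,v)$, where
$$
v=\cf(\mathsf{bin}_i(l),\mathsf{bin}_{K-1-i}(l'))
$$
and $l'$ is the $(i+1)$-st tail of $l$. It is total and typable with size
$\lambda_i$.

The function $\all(l,l_1,l_2)$ distinguishes by matching whether $l_1$ is empty
and whether $l_2$ has length $0$, $1$ or more. In each of the six cases, the
body of every $g_i$ reduces to an expression without matches. In that
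expression replace each call $g_j(u,v)$ by $\all(o_j,u,v)$, where $o_j$ is the
literal list of $j$ zeros, and call the result $E_i$. Then $\all$ returns the
concatenation of the lists $\cf(E_i,\mathsf{sel}_i(l))$ for $0\le i<K$.

By induction on $x+y$, the function $\all$ terminates on lists of lengths
$m,x,y$ with a result of length
$$
G(m,x,y)=\sum_{i<K}\lambda_i(m)\,G_i(x,y).
$$
The induction step uses $G(j,x,y)=G_j(x,y)$ for $j<K$. If $M$ halts, then $G$
is a polynomial. With this annotation, $E_i$ gets the same type as the
corresponding branch of $g_i$ in $P_M$, and so $\all$ is typable. If $M$ does
not halt, then some $G_j$ has no polynomial bound, for otherwise $Z$ would have
one. Hence $G$ has none.
\end{proof}

\section{Type Inference with One Size Variable}\label{sec:one}

Even $\append$ has two size variables. To obtain an expressive class of
one-variable programs, we admit such functions as external ones.

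\begin{defi}
An external function is \emph{positive} if each annotation of its result type
is a finite sum of products $\binom{m_1}{a_1}\cdots\binom{m_k}{a_k}$, where
$m_1,\ldots,m_k$ are its size variables and $a_1,\ldots,a_k\in\N$.
\end{defi}

Every polynomial with natural coefficients has this form. Thus $\append$, $\cf$
and the Cartesian product are positive, whereas $\tri$ is not. The number of
size variables of an external function is not restricted, and neither are the
signs of the coefficients to be inferred.

In subsections \ref{sec:check} to \ref{sec:proc} we fix a total one-variable
program whose external functions are positive.

\subsection{Checking a given signature}\label{sec:check}

With nested lists, a typing derivation contains choices, because the inner
annotations of an empty list are arbitrary. We first show that these choices do
not matter.

A defined function has at most one list parameter, of type $\st{\intt}{n}$ or
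$\st{\alpha}{n}$. Every matched list is this parameter or one of its tails, and
has size $n-c$ for some $c\in\N$. So the set $D$ at the basic expressions of a
path consists of equations $n=c$. If they contradict each other, all
entailments hold and there is nothing to check. Otherwise we compute in a ring
$R$. If $D$ is empty then $R=\Q[n]$. If $D$ says $n=c$, then $R=\Q$ and we
substitute $c$ for $n$.

Position $j$ of a type with annotations $(p_1,\ldots,p_m)$ is \emph{visible} if
$p_1\cdots p_{j-1}\neq0$ in $R$. Two types with the same underlying type are
equivalent if and only if they agree at the visible positions of the first.
Since $R$ is an integral domain, this is the same as
\begin{equation}\label{eq:equiv}
p_1\cdots p_{j-1}\,(p_j-p'_j)=0\qquad\text{for all }j.
\end{equation}
The \emph{normal form} of a type has $0$ at all invisible positions.

At each call, the underlying types determine what is substituted for the type
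variables of the callee. We carry out this substitution in advance, with fresh
size variables as annotations. An instance of the type of the callee is then
given by a map $\theta$ from size variables to $R$.

\begin{lemma}\label{lem:indep}
Suppose that $\Sigma$ types the program. Let
$\sigma_1\times\dots\times\sigma_k\to\tau$ be the type of a callee, prepared in
this way. If $\theta\sigma_i\equiv\theta'\sigma_i$ for all $i$, then
$\theta\tau\equiv\theta'\tau$.
\end{lemma}

\begin{proof}
Read the remaining type variables as $\intt$. Let $V$ be the set of size
variables that occupy a visible position of some $\theta\sigma_i$. Let $V_0$ be
the set of those in $V$ on which $\theta$ vanishes. Then $\theta$ and $\theta'$
agree on $V$.

Let $\epsilon$ and $\epsilon'$ be any natural valuations that agree on $V$ and
vanish on $V_0$. Each position of $\sigma_i$ either carries a variable from $V$
or comes after a variable from $V_0$. So
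$\epsilon\sigma_i\equiv\epsilon'\sigma_i$. Apply the callee to arguments of
these types. It returns a value, which by soundness has both the types
$\epsilon\tau$ and $\epsilon'\tau$. Hence these types satisfy
\eqref{eq:equiv}.

Now \eqref{eq:equiv} is a system of polynomial equations in the values of
$\epsilon$ on $V\setminus V_0$ and the values of $\epsilon$ and $\epsilon'$
outside $V$. It holds for all natural values of these unknowns. So it holds
identically, and in particular for the values given by $\theta$ and $\theta'$.
\end{proof}

Given $\Sigma$, the \emph{checker} runs along every path and computes a type in
normal form for each basic expression.
\begin{enumerate}[$\bullet$]
\item A variable keeps its type, an integer expression gets $\intt$, and $\nil$
gets zero annotations.
\item For $\cons{z}{l}$ with $z:\tau$ and $l:\st{\tau'}{p}$, it checks
$\st{\tau'}{p}\equiv\st{\tau}{p}$ and returns the normal form of
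$\st{\tau}{p+1}$.
\item For a call with arguments of types $\tau_i$, it gives each size variable
of the callee the annotation found at one of its visible positions in the
$\tau_i$, or $0$ if there is no such position. For this $\theta$ it checks
$\theta\sigma_i\equiv\tau_i$ and returns the normal form of $\theta\tau$.
\end{enumerate}
At the end of the path it checks equivalence with the result type.

\begin{lemma}\label{lem:check}
The checker accepts $\Sigma$ if and only if $\Sigma$ types the program.
\end{lemma}

\begin{proof}
A successful run is a typing derivation. Conversely, fix a derivation. By
induction along a path, its types are equivalent to the computed ones, and all
checks succeed. Only calls need an argument. The derivation uses some $\theta'$
with $\theta'\sigma_i\equiv\tau_i$. Then $\theta$ agrees with $\theta'$ on all
variables at visible positions of the $\tau_i$. Thus
$\theta\sigma_i\equiv\tau_i$, and lemma~\ref{lem:indep} gives
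$\theta\tau\equiv\theta'\tau$.
\end{proof}

\subsection{Bounding the degree}

Suppose that $\Sigma$ types the program, and put the result types of the
defined functions in normal form over $\Q[n]$. Their annotations are called the
\emph{unknowns}. Let $r$ be their number. Let $s\geq 1$ bound the number of
basic expressions on a path, and let $\delta\ge2$ bound the total degrees of
the external annotations. We give the zero polynomial degree $0$.

Call $u\in\Q[n]$ \emph{good} if $u(n)\in\N$ for all large $n\in\N$. A good
constant is a natural number. A good non-zero polynomial has a positive leading
coefficient, which is an integer if the degree is $1$. Good polynomials are
closed under sums, products, $u\mapsto\binom ua$, and substitution of a
non-constant good polynomial.

Every unknown is good. Indeed, an unknown at an invisible position is $0$. At a
visible position the outer annotations are non-zero for large $n$, so the
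unknown is the length of a list in an actual result.

A path is \emph{generic} if it takes the cons-branch at every match. On such a
path $R=\Q[n]$, and the parameter and its tails have the good annotations
$n-c$. Every annotation that the checker computes on it is obtained from
earlier annotations, or from $0$, in one of the following ways:
\begin{enumerate}[(a)]
\item it is $0$, an earlier annotation, or an earlier annotation plus $1$;
\item it is a sum of products of polynomials $\binom{v}{a}$, with earlier
annotations $v$, where in each product the numbers $a$ add up to at most
$\delta$;
\item it is $q(v)$, where $q$ is an unknown of the called function and $v$ is
the size of its list argument. (If there is no list argument, $q$ is constant
and we take $v=0$.)
\end{enumerate}
All these annotations are good, by induction. The closure properties cover
every case except (c) with constant $v$. There the position is visible, or else
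normalisation would have put $0$. So $q(v)$ is again the length of a list in an
actual result.

The idea of the bound is that leading terms cannot cancel in (a)--(c). If there
were a large gap between the degrees of the unknowns, the smallest unknown
above the gap could only be a shift of another such unknown, up to lower terms.
The recursion would then never reach a base case.

\begin{lemma}\label{lem:gap}
Let $\beta\ge\delta$. If some unknown has degree above $\beta$, then the least
such degree $d$ is at most $\beta^s+1$.
\end{lemma}

\begin{proof}
Assume $d\ge\beta^s+2$. Let $\mu>0$ be the least leading coefficient of an
unknown of degree $d$. An unknown is \emph{critical} if it has degree $d$ and
leading coefficient $\mu$.

Fix a generic path. For $0\le i\le s$, call a good polynomial
\begin{enumerate}[$\bullet$]
\item \emph{$i$-small} if its degree is at most $\beta^i$;
\item \emph{$i$-tight} if it equals $q(n+c)+u(n)$, where $\deg u\le\beta^i$,
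and $q$ is a critical unknown of a function that is called on this path with a
list of size $n+c$;
\item \emph{large} if its degree exceeds $d$, or if its degree is $d$ and its
leading coefficient exceeds $\mu$.
\end{enumerate}
A tight polynomial has degree $d$ and leading coefficient $\mu$. The following
facts are immediate from the positivity of leading coefficients.
\begin{enumerate}[(i)]
\item The sum of two $i$-small polynomials is $i$-small. The sum of an
$i$-small and an $i$-tight one is $i$-tight. Any other sum of two polynomials
of the three kinds is large.
\item If $v$ is tight or large and $w$ is good, then $vw$ is $0$, or $v$, or
large. The three cases are $w=0$, $w=1$ and all other $w$.
\item If $v$ is tight or large and $w$ is good, then $w(v)$ is a constant, or
$v$ plus a constant, or large. The second case occurs when $w$ is linear with
slope $1$.
\end{enumerate}

We claim that each annotation of the $i$-th basic expression of the path is
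$i$-small, $i$-tight or large. The annotations $n-c$ are $0$-small, which
starts the induction. Case (a) follows from (i).

In case (b), a product in which all $v$ are $(i-1)$-small has degree at most
$\delta\beta^{i-1}\le\beta^i$. Factors with $a=0$ can be dropped. Any other
product has a factor $\binom va$ with $a\ge1$ and $v$ tight or large. This
factor is $v$ or is large. By (ii) the product is $0$, tight or large. Now
apply (i) to the sum.

In case (c), use (iii) if $v$ is tight or large. Let $v$ be $(i-1)$-small. If
$v$ is constant or $\deg q\le\beta$, then $q(v)$ is $i$-small. Otherwise
$\deg q\ge d$ and $\deg v\ge1$. Then $q(v)$ is large, unless $\deg q=d$ and
$v=an+c$ with an integer $a\ge1$. In this last situation the leading
coefficient of $q(v)$ is $a^d$ times that of $q$. So $q(v)$ is large, unless
$a=1$ and $q$ is critical, in which case it is tight. This proves the claim.

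Now let $p$ be a critical unknown of a function $f$. By lemma~\ref{lem:check},
$p$ is an annotation of the last basic expression of every generic path of $f$.
It is neither small nor large. So each generic path of $f$ contains a call,
with a list of size $n+c$, of a function with a critical unknown $q$ such that
$$
p(n)=q(n+c)+u(n),\qquad \deg u\le d-2 .
$$
Let $\kappa(p)$ be the coefficient of $n^{d-1}$ in $p$, divided by $d\mu$.
Comparing the coefficients of $n^{d-1}$ gives $\kappa(p)=\kappa(q)+c$, that is,
\begin{equation}\label{eq:inv}
n+\kappa(p)=(n+c)+\kappa(q).
\end{equation}

Let $k$ bound the number of matches on a path. A call on a list of length at
least $k$ follows a generic path. Choose a critical unknown $p_0$, and choose
$n_0\in\N$ with $n_0+\kappa(p_0)-\kappa(q)\ge k$ for all critical $q$. Call the
function of $p_0$ on a list of length $n_0$. This evaluation terminates. So
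every call within it evaluates all basic expressions of its path, and by
soundness their values have the computed sizes.

Suppose that the evaluation contains a call of a function with a critical
unknown $p_j$, on a list of length $n_j$, where
$n_j+\kappa(p_j)=n_0+\kappa(p_0)$. Then $n_j\ge k$, so this call follows a
generic path. By \eqref{eq:inv} it makes a further call with the same property.
Starting with $j=0$ we get an infinite chain of nested calls, which contradicts
termination.
\end{proof}

\begin{lemma}\label{lem:bound}
Every unknown has degree at most $B=\delta^{(s+1)^r}$.
\end{lemma}

\begin{proof}
Put $\beta_i=\delta^{(s+1)^i}$, so that $\beta_{i+1}\ge\beta_i^s+1$. Suppose
that some unknown has degree above $\beta_r$. By lemma~\ref{lem:gap}, each of
the intervals $(\beta_i,\beta_{i+1}]$ with $0\le i<r$ contains the degree of an
unknown. Together this makes $r+1$ unknowns, a contradiction.
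\end{proof}

A doubly exponential bound is unavoidable. Let $f_1(l)=\cf(l,l)$, and let
$f_{i+1}$ be the $s$-fold composition of $f_i$. Then the size polynomial of
$f_r$ has degree $2^{s^{r-1}}$.

\subsection{The decision procedure}\label{sec:proc}

With the degree bound, one round of the testing method of \cite{SEK09} is
enough.

\begin{thm}\label{thm:one}
Type inference is decidable for total one-variable programs whose external
functions are positive. If such a program is typable, then it has a typing in
which all inferred polynomials have degree at most $\delta^{(s+1)^r}$.
\end{thm}

\begin{proof}
The bound is lemma~\ref{lem:bound}. For each defined function $f$ we compute
candidate annotations $p_1,p_2,\ldots$ of degree at most $B$, from the outside
inwards. In the tests, type variables are read as $\intt$ and all input
integers are $0$. If $f$ has no list parameter, one run supplies constant
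candidates, with $0$ at the invisible positions.

Otherwise, suppose that $p_1,\ldots,p_{j-1}$ have been computed. If one of them
is the zero polynomial, put $p_j=0$. If not, they have at most $(j-1)B$ roots
together. So we can choose $B+1$ numbers in $\{0,\ldots,jB\}$ that are not
among these roots. Run $f$ on lists of these lengths; the runs terminate by
totality. In each result read the length of the first list at depth $j$, and
reject if there is none. Let $p_j$ be the interpolating polynomial.

Finally, give the candidate signature to the checker. If it accepts, we have a
typing. Conversely, if the program is typable, then by soundness and
lemma~\ref{lem:bound} the candidates are exactly the unknowns of any typing in
normal form. So the checker accepts, by lemma~\ref{lem:check}.
\end{proof}

\subsection{Totality is needed}

A diverging function can have many types, and inference must then search among
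them. The following argument adapts the known device of forcing a parameter to
be the degree of a polynomial solution \cite{Abr10}.

\begin{prop}\label{prop:partial}
Typability is undecidable for one-variable programs that need not be total,
even without nested lists and with $\append$ and $\cf$ as the only external
functions.
\end{prop}

\begin{proof}
Let $U$ and $V$ be polynomials in $k$ variables with natural coefficients. It
is undecidable whether $U=V$ has a natural solution \cite{Mat93}. For
$1\le i\le k$ define, with an integer parameter $x$,
\begin{align*}
\mathsf{d}_i(x)&=\mathsf{d}_i(x),\\
\mathsf{b}_i(l)&=\match{l}{h}{t}{[0]}{\mathsf{b}_i(l),}\\
\mathsf{c}_i(x,l)&=\match{l}{h}{t}{\nil}
 {\begin{array}[t]{@{}l@{}}
  \mathsf{if}\ x\ \mathsf{then}\ \cf(l,\mathsf{b}_i(l))\\
  \mathsf{else}\ \cf(l\app\mathsf{d}_i(x),\mathsf{b}_i(t)),
  \end{array}}
\end{align*}
where all results are lists of integers. Add
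$\mathsf{u}(x)=\ifte{x}{E_U}{E_V}$. Here $E_U$ and $E_V$ are built from the
$\mathsf{d}_i(x)$ and list literals as $U$ and $V$ are built from their
variables and constants, with $\append$ for sums and $\cf$ for products.

A typing exists if and only if there are constants $d_i\in\Q$ and polynomials
$b_i$ with
$$
b_i(0)=1,\qquad n\,b_i(n)=(n+d_i)\,b_i(n-1),\qquad
U(d_1,\ldots,d_k)=V(d_1,\ldots,d_k).
$$
The second equation reads $n(b_i(n)-b_i(n-1))=d_ib_i(n-1)$. Since $b_i\ne0$,
the coefficients of $n^{\deg b_i}$ give $d_i=\deg b_i\in\N$. Conversely, for
$d_i\in\N$ the polynomial $b_i=\binom{n+d_i}{d_i}$ satisfies the first two
equations. So the program is typable if and only if $U=V$ has a natural
solution.
\end{proof}

\section{Conclusion and Further Work}\label{sec:concl}

The no-let-before-match condition makes type checking decidable, but it does
not make type inference decidable. With two size variables per function,
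inference for total programs is as hard as the halting problem, and the degree
of a size polynomial can be twice the running time of an arbitrary expanding
machine. With one size variable, termination bounds the degree, and testing
followed by type checking decides the problem.

\subsection{Further work}

We do not know whether theorem~\ref{thm:one} holds without the positivity
condition on external functions. Suppose that $\tri$ is admitted in addition to
$\append$ and $\cf$. Then the representation \eqref{eq:T} turns any recurrence
$u(n+1)=F(u(n))$, with an integer polynomial map $F$ and a given integer vector
$u(0)$, into a total one-variable program. That program is typable exactly when
all components of $u$ are polynomials in $n$. So an algorithm would decide this
property of polynomial recursive sequences \cite{CMPPS20}, and we are not aware
of any method for doing so.

Theorem~\ref{thm:two} uses mutual recursion, and theorem~\ref{thm:three} uses
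three size variables. The case of two size variables with direct recursion only
remains open.

\end{document}
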